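# Positivity of Schrödinger operators with singular connections and potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The positivity of covariant Schrödinger operators is studied for distributional matrix coefficients on an arbitrary open subset of $\mathbb R^n$. We prove that, up to a constant depending only on the dimension and the rank, such an operator is nonnegative if and only if its coefficients satisfy a matrix Riccati inequality, after the divergence of a skew BMO tensor has been removed from the connection. No size condition is imposed on the potential. In rank one, this solves the accretivity problem of Maz'ya and Verbitsky for uniformly elliptic principal parts, without their lower form bound and without their restriction to the whole space. Finally, we use the case of rank two to characterize the first order operators which are bounded between the energy spaces of two different potentials.

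## 1. Introduction

A unitary connection $\nabla+ib$ on the bundle $\Omega\times\mathbb C^q$, $\Omega\subset\mathbb R^n$, and a Hermitian potential $V$ determine the operator $(\nabla+ib)^*(\nabla+ib)+V$. If we set $W=V+\sum_k b_k^2$, its quadratic form reads

$$Q(\psi)=\int|\nabla\psi|^2+2\sum_k\operatorname{Im}\int\psi^*b_k\,\partial_k\psi+\int\psi^*W\psi,\qquad \psi\in C_0^\infty(\Omega;\mathbb C^q).\tag{1.1}$$

This expression makes sense whenever $b_k$ and $W$ are Hermitian matrices of distributions, and one asks for which coefficients it is nonnegative. For ordinary differential equations the classical answer is a Riccati inequality, [6]. For $q=1$ and $b=0$ the same answer holds in every open set: Jaye, Maz'ya and Verbitsky, [7], proved that $Q\ge0$ if and only if $W\ge|g|^2-\operatorname{div}g$ for some $g\in L^2_{\rm loc}$.

Much less is known in the presence of a connection. Maz'ya and Verbitsky characterized the form boundedness of a potential in [12], and that of a general scalar second order operator on $\mathbb R^n$ in [13]. In [14] they took up the one-sided problem, that of accretivity. They reduced it to a scalar form of the type (1.1) and solved it for $n=1$. For $n\ge2$, their Theorem 2.7 states that $b$ must be the sum of a gradient with form bounded square and the divergence of a skew BMO tensor, with a converse for small constants. That theorem concerns $\Omega=\mathbb R^n$, and its necessity part assumes $\langle W,h^2\rangle\le {\rm const}\int|\nabla h|^2$. This assumption excludes confining potentials and the constant magnetic field, for which the conclusion is false. To our knowledge, no criterion was available without it, or in general open sets, or for systems.

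Our purpose is to give such a criterion in all these cases. We show that $Q\ge0$ implies

$$b=c+\operatorname{Div}G,\qquad \|G\|_{\rm BMO}\le\lambda,\qquad W\ge\lambda^{-1}\sum_k(g_k+ic_k)^*(g_k+ic_k)-\operatorname{div}g\tag{1.2}$$

for some Hermitian $g_k,c_k\in L^2_{\rm loc}(\Omega)$ and some skew tensor $G$, with $\lambda$ depending only on $n$ and $q$. Conversely, (1.2) with a small $\lambda$, again depending only on $n$ and $q$, implies $Q\ge0$. As in [14], the criterion is thus exact up to a constant factor.

We do not use the Hodge decomposition of $b$ on which [13] and [14] rest. Instead, we observe that $Q$ sees $\psi$ only through its energy, its density matrix $\psi\psi^*$ and its current. We construct families of sections with prescribed density matrix and current, and with energy of the optimal order. The criterion then follows by separation of convex sets.

This construction may be regarded as a quantitative form of the theorem of Narasimhan and Ramanan on universal connections, [15]. Related questions arise in density functional theory. Densities were treated by Lieb, [8], and spin density matrices by Gontier, [4]. For currents, sufficient conditions involving derivatives of the velocity field are found in [3], [5], [9], [17], whereas our duality argument needs a two-sided estimate.

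The plan of the article is the following. Section 2 collects the analytic tools, and section 3 introduces densities and currents. In section 4 we realize abelian currents by means of tensor powers. In section 5 we pass to matrix-valued currents, where the difficulty is that the eigenvalues of the density may have very different sizes. Section 6 is devoted to the pairs satisfying (1.2), and section 7 to the main result, Theorem 7.2. The consequences for scalar operators are drawn in section 8.

**Notational conventions.** We write $|\cdot|$ for the Hilbert–Schmidt norm and $\|\cdot\|$ for the $L^2$ norm. Vector fields are identified with 1-forms, and summation over the spatial index is understood in expressions such as $\Gamma^*\Gamma=\sum_k\Gamma_k^*\Gamma_k$. The pairing $\langle\cdot,\cdot\rangle$ of distributions with test functions is bilinear and includes the matrix trace. For a 1-form $J$ and a 2-form $G$ we put

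$$(dJ)_{kl}=\partial_kJ_l-\partial_lJ_k,\qquad(\operatorname{Div}G)_k=\sum_l\partial_lG_{kl}.$$

Thus $\langle\operatorname{Div}G,J\rangle=\langle G,dJ\rangle$, the last pairing being summed over $k<l$. For $n=1$ all 2-forms vanish. The letter $C$ denotes constants depending only on $n$ and $q$. The Sobolev space is $H^1$, and the real Hardy space on $\mathbb R^n$ is $\mathcal H^1$.

## 2. Hardy space and Sobolev calculus

We first recall the facts about $\mathcal H^1$ that will be needed. The first is due to Coifman, Lions, Meyer and Semmes, [2]; for the others see [16], Chapters III and IV. They apply componentwise to forms and matrices.

**2.1 Theorem.**

1. *If $f,g\in H^1_{\rm loc}(\mathbb R^n)$ have gradients in $L^2$, then $\|df\wedge dg\|_{\mathcal H^1}\le C\|\nabla f\|\|\nabla g\|$.*
2. *Each $\omega\in\mathcal H^1$ is a sum $\sum\gamma_ra_r$ with $\sum|\gamma_r|\le C\|\omega\|_{\mathcal H^1}$, where each $a_r$ is an atom: it has integral zero, is supported in a ball of some radius $t$, and satisfies $\|a_r\|\le t^{-n/2}$.*
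3. *The Riesz transforms are bounded on $\mathcal H^1$.*
4. *The dual of $\mathcal H^1$ is ${\rm BMO}(\mathbb R^n)$.*

We always give BMO the dual norm.

We shall also use $H^1_{\rm loc}$ functions with values in a separable Hilbert space. Such a function $f$ is absolutely continuous on almost every line parallel to an axis, and this has the usual consequences. Its gradient vanishes a.e. on $\{f=0\}$. If $F$ is Lipschitz, then $F(f)\in H^1_{\rm loc}$ and $|\nabla F(f)|\le{\rm Lip}(F)|\nabla f|$. The chain rule holds a.e. on the set where $F$ is differentiable at $f(x)$.

**2.2 Lemma.** *Let $f,g,u\in H^1$, with $u\ge0$ and $|f|,|g|\le Lu$, and let $fg$ denote a matrix or tensor product. Then $fg/u$, extended by zero on $\{u=0\}$, belongs to $H^1$. The Leibniz rule holds on $\{u>0\}$, and*
$$|\nabla(fg/u)|\le L|\nabla f|+L|\nabla g|+L^2|\nabla u|.$$

*Proof.* The functions $fg/(u+\delta)$ satisfy this bound, and they converge in $H^1$ as $\delta\downarrow0$ by dominated convergence. ∎

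For a matrix $S\ge0$, let $s_1\ge\dots\ge s_q\ge0$ be its eigenvalues and $e_1,\dots,e_q$ corresponding orthonormal eigenvectors. By Weyl's inequality, each $s_a$ is a Lipschitz function of $S$.

**2.3 Lemma.** *Let $z_1,\dots,z_q$ be real Lipschitz functions on the cone $s_1\ge\dots\ge s_q\ge0$, such that $z_a=z_{a+1}$ whenever $s_a=s_{a+1}$. Then $Z(S)=\sum_az_a(s)e_ae_a^*$ is a well-defined Lipschitz function of $S$.*

*Proof.* The hypothesis makes $Z(S)$ independent of the choice of eigenvectors. Let $L$ be a Lipschitz constant for the $z_a$. Replacing $s_{a+1}$ by $s_a$, we find $|z_a-z_{a+1}|\le2L(s_a-s_{a+1})$. Hence $|z_a-z_{a'}|\le2L|s_a-s_{a'}|$ for all $a,a'$. For a second matrix $\tilde S$ this gives
$$|z_a-\tilde z_{a'}|\le2L|s_a-\tilde s_{a'}|+3L|s-\tilde s|.$$
It remains to use the identity
$$|Z(S)-Z(\tilde S)|^2=\sum_{a,a'}(z_a-\tilde z_{a'})^2|e_a^*\tilde e_{a'}|^2,$$
the same identity for $|S-\tilde S|^2$, and Weyl's inequality. ∎

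## 3. Fields, densities and currents

It is convenient to consider countably many sections at the same time.

**3.1 Definition.** *A field of rank $q$ is a map $\Phi\in H^1_{\rm loc}(\mathbb R^n;\mathbb C^q\otimes\ell^2)$ with $\nabla\Phi\in L^2$. We regard it as a matrix with columns $\psi_1,\psi_2,\dots$ in $\mathbb C^q$, and we set*
$$R_\Phi=\Phi\Phi^*,\qquad K_\Phi=d\Phi\,\Phi^*,\qquad J_\Phi=\tfrac1{2i}(K_\Phi-K_\Phi^*).$$
*We call $R_\Phi$ the density and $J_\Phi$ the current of $\Phi$.*

Clearly $K_\Phi=\frac12dR_\Phi+iJ_\Phi$. The direct sum of fields is obtained by juxtaposing their columns. Under this operation $R$, $K$, $J$ and the energy $\|\nabla\Phi\|^2$ are additive. In this notation, (1.1) becomes

$$Q(\psi)=\|\nabla\psi\|^2+\ell_{b,W}(R_\psi,J_\psi),\qquad\ell_{b,W}(R,J)=\langle W,R\rangle+2\langle b,J\rangle.\tag{3.1}$$

The current satisfies the structure equation
$$i(dJ_\Phi)_{kl}=\partial_l\Phi\,\partial_k\Phi^*-\partial_k\Phi\,\partial_l\Phi^*.$$
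The entries on the right are sums of Jacobians. Theorem 2.1(1) therefore provides a constant $C_0=C_0(n,q)$ such that

$$\|dJ_\Phi\|_{\mathcal H^1}\le C_0\|\nabla\Phi\|^2.\tag{3.2}$$

For $S\ge0$ we denote by $S^+$ the matrix which inverts $S$ on its range and vanishes on its kernel.

**3.2 Definition.** *Let $R\ge0$ be an integrable matrix function and $J$ an integrable Hermitian 1-form on $\mathbb R^n$. Put $S=R^{1/2}$ and $K=\frac12dR+iJ$. We say that $(R,J)$ has finite energy if $K=XS$ for some $X\in L^2$ and $dJ\in\mathcal H^1$. In that case we take $X=KS^+$ and set*
$$E(R,J)=\|X\|^2+\|dJ\|_{\mathcal H^1}.$$

**3.3 Proposition.**

1. *If $(R,J)$ has finite energy, then $S\in H^1$ and $\|\nabla S\|\le2\|X\|$.*
2. *If $\Phi$ is a square integrable field, then $(R_\Phi,J_\Phi)$ has finite energy, at most $(1+C_0)\|\nabla\Phi\|^2$.*

*Proof.* (1) We have $dR=XS+SX^*\in L^1$. Let $S_\delta=(R+\delta)^{1/2}$, with eigenvalues $s_a^\delta\ge s_a$. Then $S_\delta\in W^{1,1}_{\rm loc}$ and $dR=S_\delta\,dS_\delta+dS_\delta\,S_\delta$. In an eigenbasis of $S(x)$, the entry $(a,a')$ of $dS_\delta$ is
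$$\frac{X^{aa'}s_{a'}+s_a\overline{X^{a'a}}}{s^\delta_a+s^\delta_{a'}}.$$
Thus $|\nabla S_\delta|\le2|X|$, and we let $\delta\downarrow0$.

(2) Since $\ker S=\ker\Phi^*$, we have $K_\Phi=(d\Phi\,\Phi^*S^+)S$. The operator $\Phi^*S^+$ is a contraction, so $|X|\le|\nabla\Phi|$. Now apply (3.2). ∎

The next two sections establish the converse of part (2).

## 4. Abelian currents

In this section $q=1$. A field is then a map $\psi$ into a Hilbert space, with current $j_\psi=\operatorname{Im}(\psi,\nabla\psi)$, the inner product being antilinear in its first argument. We realize first the exterior derivative of a given current, then the current itself, and finally the density.

The first lemma is a version for 2-forms of the div-curl decomposition of [2]; see also [10]. We include the proof of the form that we need.

**4.1 Lemma.** *If $\omega\in\mathcal H^1$ is a closed real 2-form, there is a field $\zeta$ with $dj_\zeta=\omega$ and $\|\nabla\zeta\|^2\le C\|\omega\|_{\mathcal H^1}$.*

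*Proof.* We may suppose $n\ge2$. The operator $\Pi=dd^*(-\Delta)^{-1}$ is a matrix of products of Riesz transforms, and $\Pi\omega=\omega$. By Theorem 2.1, $\omega=\sum\gamma_r\Pi a_r$ in $L^1$. We claim that, for each real atom $a$,

$$\Pi a=\sum_rdp_r\wedge dy_r,\qquad\sum_r\|\nabla p_r\|\|\nabla y_r\|\le C,\tag{4.1}$$

with real $p_r,y_r\in H^1$.

The claim is invariant under translations and dilations, so let $a$ be supported in the unit ball. Then $\Pi a=d\beta$, where $\beta=d^*(-\Delta)^{-1}a$ is the convolution of $a$ with a kernel homogeneous of degree $1-n$. By Plancherel's theorem and Young's inequality, $\|\nabla\beta\|+\|\beta\|_{L^2(|x|<4)}\le C$. Since $\int a=0$, for $|x|\ge2$ we also have $|\beta|\le C|x|^{-n}$ and $|\nabla\beta|\le C|x|^{-n-1}$.

A dyadic partition of unity now gives $\beta=\sum_{m\ge0}\beta_m$, with $\beta_m$ supported in $|x|\le2^{m+2}$ and
$$\|\nabla\beta_m\|\le C2^{-m}2^{-mn/2}.$$
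Choose $y_{m,k}\in C_0^\infty$ equal to $x_k$ on this ball, with $\|\nabla y_{m,k}\|\le C2^{mn/2}$. Then $d\beta_m=\sum_kd\beta_{m,k}\wedge dy_{m,k}$, and (4.1) follows.

Consequently $\omega$ itself has an expansion as in (4.1), with the bound $C\|\omega\|_{\mathcal H^1}$. Discard the zero terms and rescale the others so that $\|\nabla p_r\|=\|\nabla y_r\|$. Subtract constants so that $p_r$ and $y_r$ have mean zero on the unit ball. By Poincaré's inequality, the functions $\zeta_r=(p_r+iy_r)/\sqrt2$ form a field, and $dj_{\zeta_r}=dp_r\wedge dy_r$. ∎

We next cut along dyadic level sets, as in Maz'ya's truncation method, [11]. Fix $\theta\in C_0^\infty((1,4))$, $\theta\ge0$, such that $\sum_{m\in\mathbb Z}\theta(2^mt)^2=1$ for $t>0$. At most two terms of this sum are nonzero.

**4.2 Lemma.** *Let $U\ge0$ belong to $H^1_{\rm loc}$, with $\nabla U\in L^2$. Let $\phi\in W^{1,1}_{\rm loc}$ be real, with $|\nabla\phi|\le Uh$ for some $h\in L^2$. Then there is a field $\xi$ with $j_\xi=\nabla\phi$ and $\|\nabla\xi\|^2\le C(\|\nabla U\|^2+\|h\|^2)$.*

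*Proof.* For $m\in\mathbb Z$ put
$$\alpha_m=2^{-m/2}\theta(2^mU^2),\qquad\xi_m=\alpha_me^{i2^m\phi}.$$
Each $\xi_m$ is a product of bounded $W^{1,1}_{\rm loc}$ functions. Where $\alpha_m\ne0$ we have $1<2^mU^2<4$, and therefore
$$\alpha_m\le U,\qquad|\nabla\alpha_m|\le C|\nabla U|,\qquad2^m\alpha_m|\nabla\phi|\le2h.$$
At each point at most two of the $\xi_m$ are nonzero, so they form a field with the required energy. Its current is $\sum2^m\alpha_m^2\nabla\phi$. This equals $\nabla\phi$ on $\{U>0\}$, and both sides vanish on $\{U=0\}$. ∎

The field obtained in this way may have a density much larger than the one we want. To reduce it, we use the fact that the connection form of the $N$-th tensor power of a line bundle is $N$ times the original one. A density $N$ times smaller can then carry the same current.

**4.3 Lemma.** *Let $\xi$ be a field with current $j$, and let $u\in H^1$, $u\ge0$, satisfy $|j|\le uh$ with $h\in L^2$. Then there is a field $\psi$ such that*
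$$|\psi|=u,\qquad j_\psi=j,\qquad\|\nabla\psi\|^2\le C(\|\nabla\xi\|^2+\|\nabla u\|^2+\|h\|^2).$$

*Proof.* The field $\eta=2u\oplus\xi$ has current $j$, and $w=|\eta|\ge2u$. On $\{u>0\}$ put $e=\eta/w$ and $\mu=w^2/u^2\ge4$. For $m\ge1$ define
$$N_m=2^{m+3},\qquad\theta_m=\theta(2^{-m}\mu),\qquad\alpha_m=u\theta_m\sqrt{\mu/N_m},\qquad\alpha_m'=u\theta_m\sqrt{1-\mu/N_m}.$$
Since $\mu\ge4$, we have $\sum_{m\ge1}\theta_m^2=1$. Where $\theta_m\ne0$, we have $\frac18<\mu/N_m<\frac12$. We set
$$\psi=\bigoplus_{m\ge1}\big(\alpha_m\,e^{\otimes N_m}\oplus\alpha'_m\big),$$
with $\psi=0$ on $\{u=0\}$.

The $m$-th block is a function of $(u,\eta)$ which is positively homogeneous of degree one and smooth away from the origin, with bounded derivative. It is thus Lipschitz, and the chain rule applies. The density is $\sum(\alpha_m^2+\alpha_m'^2)=u^2$.

For the unit vector $e$ we have $(e,\nabla e)=ij/w^2$ and $|\nabla e|\le|\nabla\eta|/w$. Therefore
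$$(e^{\otimes N},\nabla e^{\otimes N})=\frac{iNj}{w^2},\qquad|\nabla e^{\otimes N}|^2=N|\nabla e|^2+N(N-1)\frac{|j|^2}{w^4}.$$
Since $N_m\alpha_m^2=\theta_m^2w^2$, the current of $\psi$ on $\{u>0\}$ is $\sum\theta_m^2j=j$. On $\{u=0\}$ both currents vanish. Furthermore,
$$\alpha_m^2|\nabla e^{\otimes N_m}|^2\le\theta_m^2\Big(|\nabla\eta|^2+\frac{N_m|j|^2}{w^2}\Big)\le\theta_m^2\big(|\nabla\eta|^2+8h^2\big).$$

Finally, $\alpha_m$ and $\alpha_m'$ have the form $uf(2^{-m}\mu)$ for two fixed functions $f\in C_0^\infty((1,4))$. Their gradients are bounded by
$$C(|\nabla u|+u|\nabla w|/w)\le C(|\nabla u|+|\nabla\eta|).$$
As at most two blocks are nonzero at each point, the energy estimate follows. ∎

**4.4 Proposition.** *Let $u\in H^1$, $u\ge0$, and let $j$ be a real 1-form with $|j|\le uh$, $h\in L^2$, and $dj\in\mathcal H^1$. Then there is a field $\psi$ with $|\psi|=u$, $j_\psi=j$ and*
$$\|\nabla\psi\|^2\le C\big(\|\nabla u\|^2+\|h\|^2+\|dj\|_{\mathcal H^1}\big).$$

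*Proof.* Take $\zeta$ from Lemma 4.1, with $\omega=dj$. The form $j-j_\zeta$ is closed and locally integrable on $\mathbb R^n$, so it equals $\nabla\phi$ for some $\phi\in W^{1,1}_{\rm loc}$. With $U=(u^2+|\zeta|^2)^{1/2}$ we have
$$|\nabla\phi|\le uh+|\zeta||\nabla\zeta|\le U(h^2+|\nabla\zeta|^2)^{1/2}.$$
Lemma 4.2 gives a field $\xi$ with current $\nabla\phi$. Then $\zeta\oplus\xi$ has current $j$, and we apply Lemma 4.3 to it. ∎

## 5. Matrix-valued currents

When the density is a multiple of the identity, the general case reduces immediately to the abelian one.

**5.1 Lemma.** *Let $u\in H^1$, $u\ge0$, and let $L$ be a Hermitian 1-form with $|L|\le uh$, $h\in L^2$, and $dL\in\mathcal H^1$. Then there is a field $\Theta$ of rank $q$ with $R_\Theta=u^2I$, $J_\Theta=L$ and*
$$\|\nabla\Theta\|^2\le C\big(\|\nabla u\|^2+\|h\|^2+\|dL\|_{\mathcal H^1}\big).$$

*Proof.* Let $\varepsilon_a$ be the standard basis of $\mathbb C^q$. Let $v_r$ run through the vectors $\varepsilon_a$, together with $(\varepsilon_a\pm\varepsilon_{a'})/\sqrt2$ and $(\varepsilon_a\pm i\varepsilon_{a'})/\sqrt2$ for $a<a'$. The projections $v_rv_r^*$ span the Hermitian matrices, and their sum is $(2q-1)I$.

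Write $L=\sum j_rv_rv_r^*$, where the $j_r$ are fixed real linear functions of $L$. Proposition 4.4 gives fields $\psi_r$ with $|\psi_r|=u/\sqrt{2q-1}$ and current $j_r$. We take $\Theta=\bigoplus_rv_r\psi_r$. ∎

A general density cannot be replaced by a scalar one, because its eigenvalues need not be comparable. We shall instead distribute the current over the flag of spectral subspaces, beginning with the largest eigenvalue.

**5.2 Theorem.** *There is a constant $\Lambda=\Lambda(n,q)$ such that every pair $(R,J)$ of finite energy is the density and current of a field $\Phi$ with*
$$\|\nabla\Phi\|^2\le\Lambda E(R,J).$$

*Proof.* We write $E=E(R,J)$ and keep the notation $S,K,X$ of Definition 3.2.

• *Step 1: decomposition of the density.* Put $s_{q+1}=0$ and $t_a=s_a-s_{a+1}$. Where $t_a>0$, let $P_a$ be the projection onto the span of $e_1,\dots,e_a$. Elsewhere put $P_a=0$. Define
$$Z_a=\tfrac12t_aP_a\quad(1\le a\le q),\qquad Z_0=\Big(S^2-\sum_{a=1}^qZ_a^2\Big)^{1/2}.$$
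The $a$-th eigenvalue of $Z_0^2$ is
$$(t_a+\dots+t_q)^2-\tfrac14(t_a^2+\dots+t_q^2)\ \ge\ \tfrac34s_a^2.$$
Its square root is homogeneous of degree one in $(t_a,\dots,t_q)$ and smooth away from the origin on the closed positive orthant. It is therefore Lipschitz.

Lemma 2.3 thus applies to all of $Z_0,\dots,Z_q$. By Proposition 3.3, these matrices and the functions $s_a$ belong to $H^1$, with energy at most $CE$. Moreover, the $Z_a$ commute with $S$, and
$$0\le Z_a\le S,\qquad\sum_{a=0}^qZ_a^2=R.$$
In particular, $Z_a=D_aS$ with $D_a=Z_aS^+$ a contraction.

• *Step 2: the residual current.* Regard the $Z_a$ as fields, and define $L_1$ by
$$iL_1=K-\sum_{a=0}^qdZ_a\,Z_a.$$
The Hermitian parts on the right cancel, so $L_1=J-\sum J_{Z_a}$ is Hermitian. We shall construct Hermitian 1-forms $L_a$, $1\le a\le q+1$, such that

$$L_a=Y_aS,\qquad|L_a|\le s_ah_a,\qquad\|Y_a\|^2+\|h_a\|^2+\|dL_a\|_{\mathcal H^1}\le CE.\tag{5.1}$$

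For $a=1$ we take $iY_1=X-\sum dZ_a\,D_a$ and $h_1=|Y_1|$. The bound on $dL_1$ follows from (3.2).

• *Step 3: the induction.* Suppose that (5.1) holds for some $a\le q$. By Lemma 5.1 there is a field $\Theta_a$, of energy at most $CE$, with density $\frac14s_a^2I$ and current $L_a$. Thus
$$K_{\Theta_a}=\tfrac14s_a\,ds_a\,I+iL_a.$$
Set $M_a=2Z_a/s_a=(t_a/s_a)P_a$ on $\{s_a>0\}$, and $M_a=0$ elsewhere. Since $|Z_a|$ and $|\Theta_a|$ are at most $Cs_a$, Lemma 2.2 shows that $\Phi_a=M_a\Theta_a$ is a field of energy at most $CE$. Its density is $Z_a^2$. On $\{s_a>0\}$ the Leibniz rule gives

$$K_{\Phi_a}=\tfrac14s_a^2\,dM_a\,M_a+\tfrac14s_a\,ds_a\,M_a^2+iM_aL_aM_a=dZ_a\,Z_a+iM_aL_aM_a.\tag{5.2}$$

The first and last members also agree on $\{s_a=0\}$, where they vanish.

We now define
$$L_{a+1}=L_a-M_aL_aM_a.$$
By (5.2), $L_{a+1}=L_a-J_{\Phi_a}+J_{Z_a}$, so (3.2) bounds $dL_{a+1}$ in $\mathcal H^1$. Since $M_a$ commutes with $S$, we may take $Y_{a+1}=Y_a-M_aY_aM_a$.

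It remains to verify the pointwise bound in (5.1). Where $t_a=0$, we have $L_{a+1}=L_a$ and $s_{a+1}=s_a$. Where $t_a>0$, we write
$$L_{a+1}=L_a(I-P_a)+(I-P_a)L_aP_a+\Big(1-\frac{t_a^2}{s_a^2}\Big)P_aL_aP_a.$$
The first term equals $Y_aS(I-P_a)$ and has norm at most $s_{a+1}|Y_a|$. The second obeys the same bound, because $L_a$ is Hermitian. The third has norm at most $2s_{a+1}h_a$, because $1-t_a^2/s_a^2\le2s_{a+1}/s_a$. Hence (5.1) holds for $a+1$, with $h_{a+1}=2|Y_a|+2h_a$.

• *Step 4: conclusion.* Since $s_{q+1}=0$, we obtain $L_{q+1}=0$, that is, $L_1=\sum_{a=1}^qM_aL_aM_a$. The field
$$\Phi=Z_0\oplus\Phi_1\oplus\dots\oplus\Phi_q$$
has density $R$ and energy at most $CE$. By (5.2), $K_\Phi=\sum_{a=0}^qdZ_a\,Z_a+iL_1=K$. ∎

## 6. Riccati pairs

From now on, $\Omega\subset\mathbb R^n$ is an arbitrary open set. We consider pairs $(b,W)$, where $b$ is a 1-form and $W$ a function on $\Omega$, both with values in the Hermitian $q\times q$ matrices and with distributional entries. A Hermitian distribution $\tau$ is nonnegative if $\langle\tau,R\rangle\ge0$ for all test functions $R\ge0$. It is then a matrix Radon measure.

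**6.1 Definition.** *Let $\lambda>0$. We call $(b,W)$ a Riccati pair of size $\lambda$ if there are Hermitian 1-forms $g,c\in L^2_{\rm loc}(\Omega)$ and a Hermitian 2-form $G\in{\rm BMO}(\mathbb R^n)$, with $\|G\|_{\rm BMO}\le\lambda$, such that, for $\Gamma=g+ic$,*

$$b=c+\operatorname{Div}G,\qquad\tau:=W+\operatorname{div}g-\lambda^{-1}\Gamma^*\Gamma\ge0\quad\text{in }\Omega.\tag{6.1}$$

*We denote the set of these pairs by $\mathcal R_\lambda$.*

These sets increase with $\lambda$, and $\mathcal R_{t\lambda}=t\mathcal R_\lambda$ for $t>0$. We shall use repeatedly the following identity, valid for any Hermitian $R,J$ with $K=\frac12dR+iJ$:

$$2\operatorname{Re}\operatorname{tr}(\Gamma^*K)=\operatorname{tr}(g\cdot\nabla R)+2\operatorname{tr}(c\cdot J).\tag{6.2}$$

**6.2 Proposition.** *If $(b,W)\in\mathcal R_\lambda$, then*

$$Q(\psi)=(1-\lambda)\|\nabla\psi\|^2+\lambda\|\nabla\psi+\lambda^{-1}\Gamma\psi\|^2+\langle\tau,R_\psi\rangle+2\langle G,dJ_\psi\rangle.\tag{6.3}$$

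*In particular, $Q\ge0$ if $\lambda\le\lambda_0:=(1+2C_0)^{-1}$.*

*Proof.* Insert (6.1) in (3.1) and use (6.2), observing that $\operatorname{tr}(\Gamma^*K_\psi)=(\Gamma\psi)^*\nabla\psi$. This gives (6.3). By (3.2), its last term is at least $-2C_0\lambda\|\nabla\psi\|^2$. ∎

The following examples explain the form of the definition.

**6.3 Example.** Let $\Omega=\mathbb R^2$, $q=1$, $b=(-x_2,x_1)$ and $W=|x|^2-2$. This is the Landau Hamiltonian minus its lowest eigenvalue, so $Q\ge0$. The field $b$ is not the divergence of a skew BMO tensor, so the conclusion of [14], Theorem 2.7, fails. On the other hand, $(b,W)\in\mathcal R_2$, with $c=b$, $g=x$, $G=0$ and $\tau=0$.

**6.4 Example.** Let $n\ge2$, and let $G$ be small and bounded, with $\operatorname{Div}G\notin L^2_{\rm loc}$. The pair $(\operatorname{Div}G,0)$ is nonnegative by Proposition 6.2. Thus $G$ cannot be omitted from (6.1).

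**6.5 Example.** For $q=1$, complex conjugation shows that $Q\ge0$ implies $-\Delta+W\ge0$. This is the starting point of [14], and it fails for systems. Take $\Omega=\mathbb R$, $\psi=(u,v)^T$, and
$$b=\begin{pmatrix}0&-ix\\ix&0\end{pmatrix},\qquad W=\begin{pmatrix}0&-1\\-1&4x^2\end{pmatrix}.$$
Then $Q(\psi)=\|u'+2xv\|^2+\|v'\|^2\ge0$. Now fix $v\ge0$ with $\int v=1$, and choose a real $u$ equal to a constant $t$ on the support of $v$, with $\|u'\|\le1$. For every $\lambda$, the expression $\lambda\|\psi'\|^2+\int\psi^*W\psi$ tends to $-\infty$ as $t\to+\infty$.

The property of $\mathcal R_\lambda$ that makes duality possible is the following.

**6.6 Lemma.** *The set $\mathcal R_\lambda$ is convex and weakly closed in the space of distributions.*

*Proof.* For each test function $R\ge0$, the functional $\Gamma\mapsto\int\operatorname{tr}(\Gamma R\Gamma^*)$ is convex and weakly lower semicontinuous on $L^2(\operatorname{supp}R)$. Its convexity gives the first assertion.

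Let $(b_\alpha,W_\alpha)$ be a net in $\mathcal R_\lambda$ converging weakly to $(b,W)$, with associated data $\Gamma_\alpha,G_\alpha$. Test (6.1) against $\chi^2I$, where $\chi\in C_0^\infty(\Omega)$ is real. The Cauchy–Schwarz inequality yields
$$\int\chi^2|\Gamma_\alpha|^2\le2\lambda\langle W_\alpha,\chi^2I\rangle+4q\lambda^2\|\nabla\chi\|^2.$$
Hence $\Gamma_\alpha$ is eventually bounded in $L^2$ of each compact subset of $\Omega$.

Along a universal subnet, $\Gamma_\alpha$ converges weakly on all such subsets, and $G_\alpha$ converges weak-$*$ in the ball of radius $\lambda$ of BMO. The equality in (6.1) passes to the limit, since $dJ\in\mathcal H^1$ for every test form $J$. The inequality passes to the limit by lower semicontinuity. ∎

## 7. The positivity theorem

The fields of Theorem 5.2 are not smooth, while our coefficients are distributions. We first check that such fields may nevertheless be used as test functions.

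**7.1 Lemma.** *Suppose $Q\ge0$, and let $\Phi$ be a field whose density and current belong to $C_0^\infty(\Omega)$. Then*
$$\|\nabla\Phi\|^2+\ell_{b,W}(R_\Phi,J_\Phi)\ge0.$$

*Proof.* Let $A\subset\Omega$ be a compact neighbourhood of $\operatorname{supp}R_\Phi$. Let $\varrho_\epsilon\ge0$ be a mollifier whose radius $\epsilon$ is smaller than the distance from $A$ to $\mathbb R^n\setminus\Omega$. For smooth $\psi$ supported in $A$, we average the inequality $Q\ge0$ over the translates of $\psi$ and find
$$\|\nabla\psi\|^2+\ell_{b,W}(R_\psi*\varrho_\epsilon,J_\psi*\varrho_\epsilon)\ge0.$$
For fixed $\epsilon$, the second term is continuous with respect to the $L^1$ norms of $R_\psi$ and $J_\psi$. The inequality therefore extends to each column of $\Phi$ by approximation in $H^1$, and then to $\Phi$ by summation. As $R_\Phi$ and $J_\Phi$ are test functions, we may finally let $\epsilon\downarrow0$. ∎

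We can now prove the main result.

**7.2 Theorem.** *There are constants $\lambda_0,\Lambda>0$, depending only on $n$ and $q$, with the following property. Let $\Omega\subset\mathbb R^n$ be open, and let $b_1,\dots,b_n,W$ be Hermitian $q\times q$ matrices of distributions on $\Omega$. Then*

$$(b,W)\in\mathcal R_{\lambda_0}\quad\Longrightarrow\quad Q\ge0\ \text{ on }C_0^\infty(\Omega;\mathbb C^q)\quad\Longrightarrow\quad(b,W)\in\mathcal R_\Lambda.$$

*Proof.* The first implication is Proposition 6.2. For the second, take $\Lambda$ from Theorem 5.2, and suppose that $Q\ge0$ but $(b,W)\notin\mathcal R_\Lambda$. By Lemma 6.6 and the Hahn–Banach theorem, there are Hermitian $R,J\in C_0^\infty(\Omega)$ such that

$$\ell_{b,W}(R,J)<m:=\inf\{\ell_{b',W'}(R,J):(b',W')\in\mathcal R_\Lambda\}.\tag{7.1}$$

In particular, $m$ is finite.

• *Step 1.* The set $\mathcal R_\Lambda$ contains $(0,W')$ for every nonnegative $W'$. Since $m$ is finite, this forces $R\ge0$. We put $S=R^{1/2}$ and $K=\frac12dR+iJ$.

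• *Step 2.* Choose $G$ with $\|G\|_{\rm BMO}\le\Lambda$ and $\langle G,dJ\rangle=-\Lambda\|dJ\|_{\mathcal H^1}$. For $\delta>0$ set
$$\Gamma=g+ic=-\Lambda K(R+\delta)^{-1},$$
with $g$ and $c$ Hermitian. The pair $(c+\operatorname{Div}G,\ \Lambda^{-1}\Gamma^*\Gamma-\operatorname{div}g)$ belongs to $\mathcal R_\Lambda$. Using (6.2) and $R\le R+\delta$, we obtain

$$\begin{aligned}m&\le\int\big[2\operatorname{Re}\operatorname{tr}(\Gamma^*K)+\Lambda^{-1}\operatorname{tr}(\Gamma R\Gamma^*)\big]+2\langle G,dJ\rangle\\&\le-\Lambda\|K(R+\delta)^{-1/2}\|^2-2\Lambda\|dJ\|_{\mathcal H^1}.\end{aligned}$$

Let $\delta\downarrow0$. By monotone convergence, $K$ vanishes on $\ker R$ almost everywhere and $KS^+\in L^2$. Thus $(R,J)$ has finite energy, and $m\le-\Lambda E(R,J)$.

• *Step 3.* By Theorem 5.2, $(R,J)$ is the density and current of a field $\Phi$ with $\|\nabla\Phi\|^2\le\Lambda E(R,J)$. Lemma 7.1 and (7.1) now give
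$$0\le\|\nabla\Phi\|^2+\ell_{b,W}(R,J)<\Lambda E(R,J)+m\le0,$$
which is a contradiction. ∎

Since $\mathcal R_\Lambda=(\Lambda/\lambda_0)\mathcal R_{\lambda_0}$, the theorem determines the convex set of nonnegative pairs up to a fixed dilation.

## 8. Accretivity and form boundedness

Consider the scalar operator
$$\mathcal Lu=\operatorname{div}(A\nabla u)+\beta\cdot\nabla u+\nu u$$
with complex distributional coefficients on $\Omega$. Let $A^s$ and $A^c$ be the symmetric and skew parts of $A$. Following [14], put
$$P=\operatorname{Re}A^s,\qquad b=\tfrac12(\operatorname{Im}\beta-\operatorname{Div}\operatorname{Im}A^c),\qquad\sigma=\operatorname{Re}\nu-\tfrac12\operatorname{div}\operatorname{Re}\beta.$$
Integration by parts, as in the proof of Proposition 2.1 of [14], gives

$$\operatorname{Re}\langle-\mathcal Lu,\bar u\rangle=\int P\nabla u\cdot\nabla\bar u+2\langle b,j_u\rangle-\langle\sigma,|u|^2\rangle.\tag{8.1}$$

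One calls $-\mathcal L$ accretive if (8.1) is nonnegative on $C_0^\infty(\Omega)$. We assume that $P$ is measurable and that $p_-I\le P\le p_+I$, with $p_\pm>0$.

**8.1 Corollary.** *If $-\mathcal L$ is accretive, then $(b,-\sigma)\in\mathcal R_{p_+\Lambda}$. If $(b,-\sigma)\in\mathcal R_{p_-\lambda_0}$, then $-\mathcal L$ is accretive.*

*Proof.* Replace $P$ by $p_\pm I$ in (8.1), and apply Theorem 7.2 to $(b,-\sigma)/p_\pm$. ∎

In [14] accretivity is also expressed as a commutator inequality for the form
$$[h]^2=\int P\nabla h\cdot\nabla h-\langle\sigma,h^2\rangle,$$
and this inequality is characterized on $\mathbb R^n$ when $[h]$ is equivalent to $\|\nabla h\|$. We can now dispense with the upper estimate of $[h]$, in any open set.

**8.2 Corollary.** *Suppose that $[h]^2\ge\epsilon\|\nabla h\|^2$ for some $\epsilon>0$ and all real $h\in C_0^\infty(\Omega)$. For a real distributional vector field $b$, the following are equivalent.*

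1. *There is $\kappa$ such that $|\langle b,u\nabla v-v\nabla u\rangle|\le\kappa[u][v]$ for all real $u,v\in C_0^\infty(\Omega)$.*
2. *One has $b=c+\operatorname{Div}G$, where $G\in{\rm BMO}(\mathbb R^n)$ is skew and $\int|c|^2h^2\le\kappa'[h]^2$ for some $\kappa'$ and all real $h\in C_0^\infty(\Omega)$.*

*Proof.* Statement (2) implies (1) by the Cauchy–Schwarz inequality and Theorem 2.1(1).

Assume (1). After scaling $b$, we may take $\kappa=1$. The right side of (8.1) is then nonnegative at $u+iv$, so $(b,-\sigma)\in\mathcal R_\lambda$ with $\lambda=p_+\Lambda$. In rank one, $\Gamma^*\Gamma=|g|^2+|c|^2$. Testing (6.1) against $h^2$, we find
$$\lambda^{-1}\int(|g|^2+|c|^2)h^2\le-\langle\sigma,h^2\rangle-2\int h\,g\cdot\nabla h.$$
It follows that
$$\lambda^{-1}\int|c|^2h^2\le[h]^2+\lambda\|\nabla h\|^2\le(1+\lambda/\epsilon)[h]^2.\qquad∎$$

Our last application concerns scalar operators, but its proof requires rank two. Let $w_1,w_2$ be nonnegative Radon measures on $\Omega$, and put
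$$[u]_a^2=\|\nabla u\|^2+\int|u|^2dw_a,\qquad a=1,2.$$
Call a nonnegative measure $\mu$ *$a$-admissible* if $\int|u|^2d\mu\le{\rm const}\,[u]_a^2$ on $C_0^\infty(\Omega)$. For complex distributions $\beta$ and $\nu$, consider the form
$$B(u,v)=\langle\beta,\bar v\nabla u\rangle+\langle\nu,u\bar v\rangle.$$
The criteria of [12] and [13] treat the case where both arguments carry the Dirichlet norm, or both carry the $H^1$ norm. Below, superscripts denote matrix entries.

**8.3 Corollary.** *The inequality $|B(u,v)|\le{\rm const}\,[u]_1[v]_2$ holds on $C_0^\infty(\Omega)$ if and only if*
$$\beta=f-e+\operatorname{Div}F,\qquad\nu=T^{21}-\operatorname{div}e,$$
*where $F\in{\rm BMO}(\mathbb R^n)$ is a complex skew tensor, $e,f\in L^2_{\rm loc}(\Omega)$ are complex vector fields, and $T$ is a nonnegative $2\times2$ matrix measure, such that $|e|^2$ and $T^{11}$ are 1-admissible and $|f|^2$ and $T^{22}$ are 2-admissible.*

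*Proof.* Given such a representation, we have
$$B(u,v)=\int\bar vf\cdot\nabla u+\int u\,e\cdot\nabla\bar v+\int u\bar v\,dT^{21}+\langle F,d\bar v\wedge du\rangle.$$
The first three terms are bounded by the Cauchy–Schwarz inequality, and the last by Theorem 2.1(1).

Conversely, suppose that the inequality holds, with constant 1 after scaling. For $\psi=(u,v)^T$, the form
$$[u]_1^2+[v]_2^2+2\operatorname{Re}B(u,v)$$
is nonnegative. Since $K_\psi^{12}=\bar v\nabla u$, it is the form (3.1) with
$$b^{aa}=0,\qquad b^{21}=\tfrac i2\beta,\qquad W^{aa}=w_a,\qquad W^{21}=\nu-\tfrac12\operatorname{div}\beta.$$
Theorem 7.2 gives $b=c+\operatorname{Div}G$ and $T:=W+\operatorname{div}g\ge\Lambda^{-1}\Gamma^*\Gamma$. Set
$$e=\Gamma^{21},\qquad f=\overline{\Gamma^{12}},\qquad F=-2iG^{21}.$$
Then $g^{21}=(e+f)/2$ and $c^{21}=(e-f)/2i$. Together with $\operatorname{div}\operatorname{Div}F=0$, these relations give the stated formulas for $\beta$ and $\nu$.

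Finally, $T^{11}=w_1+\operatorname{div}g^{11}$ and $|g^{11}|^2+|e|^2\le\Lambda T^{11}$. Hence
$$\int|u|^2dT^{11}\le\int|u|^2dw_1+2\int|g^{11}||u||\nabla u|\le\int|u|^2dw_1+\tfrac12\int|u|^2dT^{11}+2\Lambda\|\nabla u\|^2.$$
Thus $T^{11}$ and $|e|^2$ are 1-admissible. The same argument applies to $T^{22}$ and $|f|^2$. ∎

## 9. Concluding remarks

Formula (6.3) and Theorem 7.2 may be read as a factorization. After the Laplacian has been multiplied by $\Lambda$, every nonnegative form (1.1) is a sum of three terms: the energy of a connection $\nabla+\Lambda^{-1}\Gamma$, which need not be unitary; a nonnegative measure; and a null Lagrangian with BMO coefficients. For $q=1$ and $b=0$, the theorem of [7] achieves this with constant 1. For systems, the Hermitian and anti-Hermitian parts of $\Gamma$ are coupled through the term $i\sum_k[g_k,c_k]$ in $\Gamma^*\Gamma$, and Example 6.5 shows that they cannot be treated separately.

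Theorem 5.2 also has a consequence in quantum mechanics. For $n=3$ and $q=2$, the matrix $R$ is the non-collinear spin density, and $J$ comprises the particle and spin currents. *Such a pair comes from a mixed state of $N$ electrons with finite kinetic energy if and only if $\int\operatorname{tr}R=N$ and $(R,J)$ has finite energy.*

Indeed, by Coleman's theorem, [1], the one-body density matrices of mixed states are the operators $0\le\gamma\le1$ of trace $N$. Necessity is therefore Proposition 3.3. For sufficiency, put $\rho=\operatorname{tr}R$, so that $\sqrt\rho\in H^1$. By [8], there are $N$ orthonormal functions in $H^1$ with total density $\rho$. Averaging their projection with its complex conjugate, we obtain a field $f$ of rank one, with density $\rho$ and zero current, whose operator $\gamma_f=\sum_r|f_r\rangle\langle f_r|$ is at most 1. If $\Phi$, with columns $\psi_r$, is given by Theorem 5.2, then Lemma 2.2 shows that $\Phi\otimes f/\sqrt\rho$ is a field with density $R$ and current $J$. Its operator $\gamma$ satisfies
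$$(\varphi,\gamma\varphi)=\sum_r(\varphi_r,\gamma_f\varphi_r)\le\int\rho^{-1}\varphi^*R\varphi\le\|\varphi\|^2,\qquad\varphi_r=\psi_r^*\varphi/\sqrt\rho,$$
as required.

Two questions are left open. We have not determined the best constants $\lambda_0$ and $\Lambda$, and we have not treated degenerate principal parts, for which BMO would have to be replaced by a space adapted to $P$.
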